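\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,stmaryrd}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\pt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Div}{div}
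\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Plaque growth: the sharp range of contact angles]{Plaque growth in a cylindrical vessel:\\ the sharp range of contact angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R35; Secondary 35Q30, 35B65, 74F10, 74L15}
\keywords{Fluid-structure interaction, growth, contact angle, edge singularity, nonexistence}

\begin{abstract}
We study the free-boundary fluid-structure interaction problem for plaque growth that Abels and Liu considered in a cylinder with ninety-degree contact angles. We show that the existence theorem stated for that geometry cannot hold: there is no strong solution if the initial cell concentration is nonnegative and nontrivial. We then admit arbitrary contact angles in $(0,\pi)$ and impose the outflow condition along the axis of the vessel. This problem is locally well-posed for all material constants if and only if the angle at the rigid wall is acute, and the two angles at the interface are at most ninety degrees and not both right angles. In this range $H^1$ initial data suffice, and the concentrations stay nonnegative.
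\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the model for atherosclerotic plaque growth of Yang--J\"ager--Neuss-Radu--Richter \cite{Yang}, in the viscoelastic form and cylindrical geometry studied by Abels--Liu \cite{AL}. The vessel initially occupies $\Omega=\Omega_f\cup\Sigma\cup\Omega_s\subset\R^3$. Here $\Omega_f$ contains the blood, $\Omega_s$ is the surrounding tissue and $\Sigma$ is the interface. The rigid outer wall is $S$, and $G=G_f\cup G_s$ is formed by the two ends of the vessel.

We assume that $\Omega,\Omega_f,\Omega_s$ are bounded Lipschitz domains with connected boundaries, with $\partial\Omega_f=\overline{\Sigma\cup G_f}$ and $\partial\Omega_s=\overline{\Sigma\cup S\cup G_s}$. The closures of the faces $\Sigma,S,G_f,G_s$ are compact $C^3$ surfaces with boundary. They meet only along the fixed contact line $\partial S$, shared by $S$ and $G_s$, and the moving contact line $\partial\Sigma$, shared by $\Sigma$, $G_f$ and $G_s$. These lines are disjoint, and we put $\Gamma=\partial S\cup\partial\Sigma$. As in \cite{AL}, the axis $\be=(0,1,0)^\top$ satisfies
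\begin{equation}\label{axis}
\be\perp\Gamma,\qquad \be\text{ is tangent to }\Sigma\text{ along }\partial\Sigma,\qquad \be\text{ is normal to }G_s\text{ along }\partial S.
\end{equation}
Let $\theta_S$ be the interior angle of $\Omega_s$ at $\partial S$, and let $\theta_f,\theta_s$ be the interior angles of $\Omega_f,\Omega_s$ at $\partial\Sigma$. These angles lie in $(0,\pi)$ and may vary along $\Gamma$. In \cite{AL} the ends are flat and all three angles equal $\pi/2$.

Let $v$ be the velocity, $\varphi$ its flow and $F=\nabla\varphi$ the deformation gradient. A superscript $t$ denotes the image of a set under $\varphi(t)$. The other unknowns are the pressure $p$, the concentration $c$ of monocytes in the blood and of macrophages in the tissue, the concentration $c^*$ of foam cells, and the growth metric $g$. They satisfy
\begin{equation}\label{bulk}
\begin{aligned}
&\rho(\pt+v\cdot\nabla)v=\Div\sigma,\qquad \Div v=\kappa c &&\text{in }\Omega^t\setminus\Sigma^t,\\
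&\pt c+\Div(cv)-D\Delta c=-\beta c &&\text{in }\Omega^t\setminus\Sigma^t,\\
&\pt c^*+\Div(c^*v)=\beta c,\qquad(\pt+v\cdot\nabla)g=\tfrac13\kappa cg &&\text{in }\Omega_s^t,
\end{aligned}
\end{equation}
with the stress tensors
\[
\sigma_f=-p\I+\nu_f(\nabla v+\nabla v^\top),\qquad
\sigma_s=-p\I+\mu(g^{-2}FF^\top-\I)+\nu_s(\dot F+\dot F^\top)F^\top .
\]
The coefficients $\rho,\nu,D$ are positive constants in each phase, and $\mu>0$. The rates $\beta$ and $\kappa$ vanish in the fluid and are positive constants in the solid. In the notation of \cite{AL}, $\kappa_s=\gamma\beta/\rho_s$.

Write $\jump c=c_f-c_s$, let the normal on $\Sigma^t$ point into the fluid, and let $\zeta>0$. We impose
\begin{equation}\label{bc}
\begin{gathered}
\jump v=0,\quad\jump\sigma n=0,\quad D_f\nabla c_f\cdot n=D_s\nabla c_s\cdot n=\zeta\jump c\quad\text{on }\Sigma^t,\\
v=0\ \text{ on }S,\qquad\nabla c\cdot n=0\ \text{ on }S\cup G^t,\qquad(v,c,c^*,g)|_{t=0}=(v^0,c^0,0,1).
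\end{gathered}
\end{equation}
On the ends we use the axial outflow condition
\begin{equation}\label{axial}
v_1=v_3=0,\qquad\be\cdot\sigma n_{G^t}=0\qquad\text{on }G^t.
\end{equation}
This is the condition in the linear theory of \cite{AL}. In the nonlinear model of \cite{AL}, its kinematic part is replaced by
\begin{equation}\label{moving}
v\parallel n_{G^t}\qquad\text{on }G^t.
\end{equation}
Our nonexistence theorem for ninety degrees covers both conditions. The other results concern \eqref{axial}. Remark~\ref{R:Poiseuille} describes a further obstruction to \eqref{moving}.

\subsection{Literature}
For smooth domains without contact lines, Abels--Liu \cite{AL0} established local well-posedness and nonnegativity of the concentrations. They treated a quasi-stationary variant in \cite{AL2}. The work closest to ours is \cite{AL}, which we quote in its arXiv version. Its Theorem~2.1 asserts local existence and uniqueness for ninety-degree angles, with $v$ and $c$ in $W^1_q(0,T;L^q)\cap L^q(0,T;W^2_q(\Omega\setminus\Sigma))$, $q>5$. Nonnegativity is left open in \cite[Remark~2.1]{AL}. The reflection method used there follows Wilke \cite{Wilke} and requires right angles.

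The role of homogeneous solutions at corners goes back to Kondrat'ev \cite{Kon}. For the one-phase Stokes system with edges, see Maz'ya--Rossmann \cite{MR} and K\"ohne--Saal--Westermann \cite{KSW}. Dong--Huang--Li \cite{DHL} recently proved weighted $H^2$ regularity for a linear Stokes--Lam\'e system in a fixed polygon whose interface meets the boundary. The nonlinear problem requires a bounded velocity gradient up to the contact lines, which that regularity does not provide.

\subsection{Main features}
At a right angle, the kinematic boundary conditions prevent the tissue from gaining volume on $\partial S$. Diffusion carries macrophages to $\partial S$ immediately, and they force a gain of volume there. Hence no strong solution exists, and \cite[Theorem~2.1]{AL} fails for every nontrivial nonnegative $c^0$ (Theorem~\ref{T:non}).

Our main result, Theorem~\ref{T:main}, replaces that statement. Local well-posedness for all material constants is equivalent to
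\begin{equation}\label{angles}
\theta_S<\frac\pi2\ \text{ on }\partial S,\qquad
\max\{\theta_f,\theta_s\}\le\frac\pi2\ \text{ and }\ \theta_f+\theta_s<\pi\ \text{ on }\partial\Sigma .
\end{equation}
In this range the data need only belong to $H^1$ instead of $W^{2-2/q}_q$ with $q>5$. No compatibility conditions on stresses or fluxes are needed, and the concentrations remain nonnegative.

\begin{remark}\label{R:example}
The straight cylinder is a limit of domains satisfying \eqref{angles}. Let $r^2=x_1^2+x_3^2$ and $0<\eps<1$. Take the interface $\{r=1\}$ in
\[
\Omega_\eps=\big\{r<2,\ \ r<2-\eps(1-x_2^2),\ \ |x_2|<1+\eps\min\{1,(2-r)^2\}\big\}.
\]
Then $\theta_f=\pi/2$ and $\theta_s=\theta_S=\pi/2-\arctan2\eps$.
\end{remark}

The main step is to compute the singular exponents of the two-phase Stokes problem at $\Gamma$. One trigonometric inequality shows that under \eqref{angles} their real parts exceed one, whatever the viscosities. We deduce H\"older bounds for $\nabla v$ and $p$ by Simon's scaling method \cite{Simon}, combined with a dimension count of the kind used by Colding--Minicozzi \cite{CM} and Li \cite{Li}.

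The time dependence is handled in $L^2$, in weighted H\"older spaces as in Lunardi \cite{Lun}. The pressure is split in $L^2+H^1$, an idea found in Mardal--Winther \cite{MW}. Necessity for obtuse angles follows from a Runge approximation argument.

\subsection{Outline}
Section~\ref{S:pre} contains the Lagrangian formulation and the statements. Section~\ref{S:model} treats the Stokes problem in wedges, and Section~\ref{S:gen} the linear problems in $\Omega$. Existence is proved in Section~\ref{S:wp} and the negative results in Section~\ref{S:ill}. The appendix contains three auxiliary lemmas.

\section{Preliminaries}\label{S:pre}

\subsection{Function spaces}
Put $\tO=\Omega\setminus\Sigma$. Gradients of functions on $\tO$ are taken in each phase. Let
\[
V=\{w\in H^1(\Omega)^3:\ w=0\text{ on }S,\ w_1=w_3=0\text{ on }G\},\qquad V_\sigma=\{w\in V:\Div w=0\}.
\]
For $3<q<4$ we set
\[
\alpha=1-\frac3q\in\Big(0,\frac14\Big),\qquad\eta=\frac34+\frac\alpha2<\frac78 .
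\]
With $d(x)=\operatorname{dist}(x,\Gamma)$, let $\X$ be the space of functions on $\tO$ with finite norm
\[
\|f\|_\X=\|f\|_{L^\infty}+\sup_{x\in\Omega}\|\nabla f\|_{L^q(\tO\cap B(x,d(x)/2))}.
\]
It is a Banach algebra, and
\begin{equation}\label{emb}
W^1_q(\tO)\hookrightarrow\X\hookrightarrow H^1(\Omega_i)\cap C^\alpha(\overline{\Omega_i}),\qquad i\in\{f,s\}.
\end{equation}
Indeed, H\"older's inequality gives $\int_{B(x,r)\cap\tO}|\nabla f|^2\le Cr^{1+2\alpha}\|f\|^2_\X$ for $r\le d(x)/2$. Any other ball of radius $r$ is covered, apart from $\Gamma$, by $O(2^j)$ such balls of radius comparable to $2^{-j}r$, $j\ge0$. So the bound holds for all balls, and Morrey's lemma applies.

Let $0<T\le1$, $a\ge0$, $0<s<1$, and let $E$ be a Banach space. For $f:(0,T]\to E$ define
\[
\|f\|_{Y_a(E)}=\sup_tt^a\|f(t)\|_E,\qquad
\|f\|_{Y^s_a(E)}=\|f\|_{Y_a(E)}+\sup_tt^{a+s}[f]_{C^s([t/2,t];E)} .
\]
For $E=\X$, measurability and time integrals are understood in $L^2$, where the closed balls of $\X$ are closed. For a closed subspace $E$ of $H^1(\tO)$, let
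\[
\mathbb H(E)=\{u\in Y^{7/8}_0(E):\ \pt u\in Y^{3/8}_{1/2}(L^2)\}\subset C([0,T];L^2).
\]
Constants in linear estimates will not depend on $T$.

\begin{lemma}\label{L:dt}
We have $\|\pt u\|_{Y_\eta(L^q)}\le C\|u\|_{\mathbb H(E)}$.
\end{lemma}
\begin{proof}
Let $\|u\|_{\mathbb H(E)}=1$ and $u_h=(u(t)-u(t-h))/h$ for $h\le t/2$. Then
\[
\|u_h\|_{L^2}\le Ct^{-1/2},\quad\|u_h\|_{H^1}\le t^{-7/8}h^{-1/8},\quad\|u_h-u_{h/2}\|_{L^2}\le Ct^{-7/8}h^{3/8}.
\]
From $\|f\|_{L^q}\le C\|f\|_{L^2}^{1/2-\alpha}\|f\|_{H^1}^{1/2+\alpha}$ we get $\|u_{t/2}\|_{L^q}\le Ct^{-\eta}$ and $\|u_h-u_{h/2}\|_{L^q}\le Ct^{-7/8}h^{7/8-\eta}$. Sum over $h=2^{-j}t$, $j\ge1$.
\end{proof}

\subsection{Reformulation in the reference configuration}
From now on all unknowns are pulled back by $\varphi$. Thus
\[
\varphi=\mathrm{id}+\int_0^tv,\qquad F=\I+\int_0^t\nabla v,\qquad J=\det F,\qquad A=\cof F=JF^{-\top}.
\]
Since $\pt J=A:\nabla v$, the divergence equation and the last line of \eqref{bulk} integrate to
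\begin{equation}\label{ode}
J=\exp\Big(\kappa\int_0^tc\Big),\qquad g=J^{1/3},\qquad c^*=\frac{\beta_s}{\kappa_s}\Big(1-\frac1J\Big).
\end{equation}
We may therefore eliminate $g$ and $c^*$. The Piola stress is $\sigma A=-pA+\mathbb V(F)\nabla v+\mathbb W(F)$, where
\begin{align*}
\mathbb V(F)L&=\nu_f(LF^{-1}+F^{-\top}L^\top)A, & \mathbb W(F)&=0 &&\text{in }\Omega_f,\\
\mathbb V(F)L&=\nu_sJ(L+L^\top), & \mathbb W(F)&=\mu(J^{1/3}F-A) &&\text{in }\Omega_s .
\end{align*}
Problem \eqref{bulk}--\eqref{axial} now asks for $Z=(v,p,c)$, with $v(t)\in V$ and $(v,c)|_{t=0}=(v^0,c^0)$, such that
\begin{gather}
\int_\Omega\rho J\pt v\cdot w+\big(-pA+\mathbb V(F)\nabla v+\mathbb W(F)\big):\nabla w=0,\label{N1}\\
A:\nabla v=\kappa Jc,\label{N2}\\
\int_\Omega\big(\pt(Jc)+\beta Jc\big)\psi+\frac DJA\nabla c\cdot A\nabla\psi+\zeta\int_\Sigma|An|\jump c\jump\psi=0\label{N3}
\end{gather}
for all $w\in V$ and $\psi\in H^1(\tO)$. The solution space is $\E(T)=\E_v\times\E_p\times\E_c$, where
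\begin{gather*}
\E_v=\{v\in\mathbb H(V):\nabla v\in Y_\eta(\X)\},\qquad
\E_c=\mathbb H(H^1(\tO))\cap Y_{1/2}(W^1_q(\tO)),\\
\E_p=\big(Y_0^{7/8}(L^2)+Y^{3/8}_{1/2}(H^1(\Omega))\big)\cap Y_\eta(\X).
\end{gather*}
The space of initial data is
\[
X_0=\{(v^0,c^0)\in V\times H^1(\tO):\ \Div v^0=\kappa c^0\}.
\]

We call \eqref{N1}--\eqref{N3} \emph{locally well-posed} if the following holds for some $q\in(3,4)$. For every $R>0$ there is $T\in(0,1]$ such that each datum in the ball of radius $R$ in $X_0$ has exactly one solution in $\E(T)$, and the solution map is Lipschitz on this ball.

\begin{theorem}\label{T:main}
Let $\Omega$ be as in the introduction, with contact angles in $(0,\pi)$. Problem \eqref{N1}--\eqref{N3} is locally well-posed for all values of the material constants if and only if \eqref{angles} holds.

In that case $\varphi(t)$ is bi-Lipschitz for small $t$. If $c^0\ge0$, then $c\ge0$, $g\ge1$ and $0\le c^*<\beta_s/\kappa_s$. If in addition $c^0\not\equiv0$, then $c>0$ on $\overline\Omega\setminus\overline\Sigma$ for $0<t<T$.
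\end{theorem}

For fixed viscosities we have a finer statement. For $i\in\{f,s,S\}$ and $\lambda\in\mathbb C$ put
\begin{equation}\label{ab}
a_i=\lambda\cot\lambda\theta_i,\qquad b_i=\frac{\lambda^2\sin2\theta_i}{2\sin^2\lambda\theta_i}.
\end{equation}
Define matrices $M_f,M_s$ and a function $\cD_x$ by
\[
M_i=\begin{pmatrix}(a_i-b_i)/\nu_i&-b_i\\ b_i&\nu_i(a_i+b_i)\end{pmatrix},\qquad
\cD_x(\lambda)=\begin{cases}a_S+b_S,&x\in\partial S,\\ (\nu_fa_f+\nu_sa_s)\det(M_f+M_s),&x\in\partial\Sigma.\end{cases}
\]

\begin{theorem}\label{T:fixed}
Fix the material constants.
\begin{enumerate}
\item The problem is locally well-posed, with the additional properties in Theorem~\ref{T:main}, if
\begin{equation}\label{spec}
\cD_x(\lambda)\ne0\qquad\text{for all }x\in\Gamma\text{ and }0<\re\lambda\le1.
\end{equation}
\item It is not locally well-posed if, at some $x\in\Gamma$, either $\theta_S=\pi/2$, or $\theta_f+\theta_s=\pi$, or $\cD_x$ has a zero with $0<\re\lambda<1$.
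\end{enumerate}
\end{theorem}

For $\theta_S=\pi/2$ even existence fails, and in a large class. Call $(v,c)$ a \emph{regular pair} on $(0,T)$ if it satisfies \eqref{N2}, \eqref{N3} and $\jump v=0$, and if for some $q>3$, all $t\in(0,T)$ and $i\in\{f,s\}$,
\begin{gather*}
v\in L^1(0,T;C^1(\overline{\Omega_i})),\qquad c\in C([0,T];L^2)\cap L^1(0,T;W^1_q(\tO)),\\
c\in H^1(t,T;L^2)\cap L^\infty(t,T;W^1_q(\tO)).
\end{gather*}
Solutions in $\E(T)$ give regular pairs. So do solutions of \eqref{bulk}--\eqref{bc} in the class of \cite[Theorem~2.1]{AL}.

\begin{theorem}\label{T:non}
Let $\theta_S=\pi/2$ at some point of $\partial S$, and let $c^0\ge0$, $c^0\not\equiv0$. For no $T>0$ is there a regular pair with $c(0)=c^0$ and $v=0$ on $S$ that satisfies either $v_1=v_3=0$ on $G$ or \eqref{moving}.
\end{theorem}

For example, $v^0=0$, $c^0_s=0$ and any nonzero $0\le c_f^0\in C_c^\infty(\Omega_f)$ meet all hypotheses of \cite[Theorem~2.1]{AL} and admit no solution.

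\begin{remark}
Solutions in $\E(T)$ are strong. By \eqref{emb}, $v(t)\in H^2\cap C^{1,\alpha}$ and $p(t)\in H^1\cap C^\alpha$ in each phase, up to the contact lines. Away from $\Gamma$ they belong to $W^2_q$ and $W^1_q$ respectively. By Lemma~\ref{L:dt} and local elliptic regularity, $c(t)$ is also in $W^2_q$ away from $\Gamma$.
\end{remark}

\begin{remark}
For fixed viscosities, Theorem~\ref{T:fixed} leaves open only borderline cases in which $\theta_f$ or $\theta_s$ is obtuse and the first zero of $\cD_x$ has real part exactly one. We make no claim about weak solutions at right angles, or about existence under \eqref{moving}.
\end{remark}

\subsection{Linearization}
Let $\bS(u,p)=-p\I+\nu(\nabla u+\nabla u^\top)$. The stationary two-phase Stokes problem is
\begin{equation}\label{St}
\int\bS(u,p):\nabla w=\int f\cdot w+K:\nabla w\quad(w\in V),\qquad\Div u=k.
\end{equation}

\begin{theorem}\label{T:stat}
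Assume \eqref{spec} and let $q>3$ be close enough to $3$. Then every solution $(u,p)\in V\times L^2$ of \eqref{St} satisfies
\[
\|(\nabla u,p)\|_\X\le C\big(\|f\|_{L^q}+\|(K,k)\|_\X\big).
\]
\end{theorem}

Put $\mathfrak a(c,\psi)=\int_\Omega(D\nabla c\cdot\nabla\psi+\beta c\psi)+\zeta\int_\Sigma\jump c\jump\psi$. This form is coercive on $H^1(\tO)$. The linear evolution problem is
\begin{equation}\label{Lin}
\begin{gathered}
\int_\Omega\rho\pt v\cdot w+\bS(v,p):\nabla w=\Lambda w,\qquad\Div v-\kappa c=k,\\
\int_\Omega\pt c\,\psi+\mathfrak a(c,\psi)=\Theta\psi .
\end{gathered}
\end{equation}
Let $\F(T)$ be the space of triples $(\Lambda,k,\Theta)$ with the following properties, equipped with the natural norm.
\begin{itemize}
\item $\Lambda w=\int f\cdot w+K:\nabla w$ on $V$ for some $(f,K)\in Y^{3/8}_{1/2}(L^2)\times Y^{7/8}_0(L^2)$, and also for some possibly different $(f,K)\in Y_\eta(L^q)\times Y_\eta(\X)$.
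\item $k\in Y_0^{7/8}(L^2)\cap Y_\eta(\X)$, $\pt k\in Y^{3/8}_{1/2}(H^1(\Omega)')$, and $k(0)=0$ in $H^1(\Omega)'$.
\item $\Theta\in\big(Y^{3/8}_{1/2}(L^2)+Y_0^{7/8}(H^1(\tO)')\big)\cap Y_{1/2}(W^1_{q'}(\tO)')$.
\end{itemize}

\begin{theorem}\label{T:lin}
Assume \eqref{spec} and let $q>3$ be close enough to $3$. For right-hand sides in $\F(T)$ and initial data in $X_0$, problem \eqref{Lin} has a unique solution in $\E(T)$. The solution operator is bounded uniformly in $T\le1$.
\end{theorem}

\section{Model problems}\label{S:model}

Fix $x\in\Gamma$ and let $W=W(x)$ be the tangent cone of $\Omega$ at $x$. It is a wedge whose phases and faces inherit their names from $\Omega$. Let $\tau$ be the direction of its edge, $z$ the coordinate along $\tau$, and $W_R=W\cap B(0,R)$.

A field is \emph{admissible} if it vanishes on the face $S$ and is parallel to $\be$ on the faces $G$. A \emph{solution in $W_R$} is a pair $(U,P)\in H^1\times L^2$, with $U$ admissible, that satisfies \eqref{St} for all admissible $w\in H^1(W_R)$ vanishing on $\partial B(0,R)$. A solution in $W$ is a solution in every $W_R$.

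Let $\mathcal T=\{(\xi_0+\xi_1z)\be:\ \xi_0,\xi_1\text{ constant}\}$ if $x\in\partial\Sigma$, and $\mathcal T=\{0\}$ if $x\in\partial S$. By \eqref{axis}, these fields, with $P=0$, are solutions with zero data.

\subsection{Singular exponents}
Let $(r,\vartheta)$ be polar coordinates in the plane $\tau^\perp$. We call $\lambda$ an \emph{exponent} if $\re\lambda>0$ and there is a complex solution $(r^\lambda U_0(\vartheta),r^{\lambda-1}P_0(\vartheta))$ with zero data and $U_0\ne0$. Such a solution is smooth in each closed phase away from the edge; see Section~\ref{S:away}.

\begin{lemma}\label{L:exp}
Let $0<\theta_i\re\lambda<\pi$ for the angles $\theta_i$ at $x$. Then $\lambda$ is an exponent if and only if $\cD_x(\lambda)=0$.
\end{lemma}
\begin{proof}
For solutions independent of $z$, the component $U\cdot\tau$ decouples. It is harmonic in each phase and vanishes on $\partial W$.

\emph{The moving contact line.} In this proof we use planar coordinates $(x,y)=(r\sin\vartheta,r\cos\vartheta)$, with interface $\vartheta=0$. Then $\be$ is parallel to the $y$-axis. Consider a phase $0<\vartheta<\theta$ and drop its index. A harmonic function $h$ of degree $\lambda$ that vanishes on $\vartheta=\theta$ has the form
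\begin{equation}\label{harm}
h=h_0r^\lambda\frac{\sin\lambda(\theta-\vartheta)}{\sin\lambda\theta},\qquad\text{so that}\quad h_x(0,1)=-ah_0 .
\end{equation}
In the other phase the sign of $h_x$ is reversed. Thus a nonzero $U\cdot\tau$ exists exactly when $\nu_fa_f+\nu_sa_s=0$.

Let $(u,w)$ be the planar velocity. The second row of $\bS$ is divergence free. So there is $\phi$, homogeneous of degree $\lambda$, with $\bS_{yy}=2\phi_x$ and $\bS_{xy}=-2\phi_y$. Put $h=\phi+\nu u$. Then
\[
2h_x=-P,\qquad2h_y=\nu(u_y-w_x),\qquad\bS_{xx}=2(h_x+\nu u_x).
\]
The Stokes equations show that $h$ and $H=\nu u+xh_x$ are harmonic. On $\vartheta=\theta$ the boundary conditions read $u=\phi=0$. On the interface the transmission conditions say that $u,\phi,u_x,\bS_{xx}$ are continuous.

Let a subscript $0$ denote the value at $(0,1)$. By \eqref{harm}, on $\vartheta=\theta$ we have
\[
H=xh_x=-h_0r^\lambda\,\frac{\lambda\sin\theta\cos\theta}{\sin\lambda\theta}.
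\]
Since $H_0=\nu u_0$, this determines $H$ and gives $H_x(0,1)=-a\nu u_0-bh_0$. On $x=0$ we also have $H_x=\nu u_x+h_x$. Inserting $h_0=\phi_0+\nu u_0$, we find
\[
\begin{pmatrix}u_x\\-\tfrac12\bS_{xx}\end{pmatrix}(0,1)=M\begin{pmatrix}\phi_0\\u_0\end{pmatrix}.
\]
The reflection $x\mapsto-x$ gives the same formula with the opposite sign in the other phase. Hence $(M_f+M_s)(\phi_0,u_0)^\top=0$.

If $\phi_0=u_0=0$, then $h=H=0$ and the planar solution vanishes. Conversely, a nonzero null vector determines $h,H,u,P$. It also determines $w$, through the compatible equations $w_y=-u_x$ and $w_x=u_y-2h_y/\nu$. This yields a nonzero solution.

\emph{The fixed contact line.} Here $U\cdot\tau=0$. Measure $\vartheta$ from the face $G$, which is normal to $\be$. The stream function $r^{\lambda+1}\Psi(\vartheta)$ is biharmonic. On $G$ the tangential velocity and the pressure vanish, which amounts to $\Psi'(0)=\Psi'''(0)=0$. Thus $\Psi$ is a combination of $\cos(\lambda+1)\vartheta$ and $\cos(\lambda-1)\vartheta$. The conditions $\Psi(\theta_S)=\Psi'(\theta_S)=0$ have the determinant
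\begin{equation}\label{DM}
\sin2\lambda\theta_S+\lambda\sin2\theta_S=2\lambda^{-1}\sin^2(\lambda\theta_S)\,(a_S+b_S).
\end{equation}
This is the classical equation for corner flow; see Moffatt \cite{Mof}.
\end{proof}

\begin{lemma}\label{L:range}
Condition \eqref{angles} implies \eqref{spec} for all $\nu_f,\nu_s>0$.
\end{lemma}
\begin{proof}
Let $0<\theta\le\pi/2$ and $\lambda=\lambda_1+i\lambda_2\ne1$ with $0<\lambda_1\le1$. Then
\begin{equation}\label{key}
\re a-|b|=\frac{\lambda_1\sin2\lambda_1\theta+\lambda_2\sinh2\lambda_2\theta-(\lambda_1^2+\lambda_2^2)\sin2\theta}{2|\sin\lambda\theta|^2}>0 .
\end{equation}
Indeed, concavity gives $\sin2\lambda_1\theta\ge\lambda_1\sin2\theta$, strictly if $\lambda_1<1$. Moreover $\lambda_2\sinh2\lambda_2\theta\ge\lambda_2^2\sin2\theta$, strictly if $\lambda_2\ne0$. Hence $a_S+b_S$ and $\nu_fa_f+\nu_sa_s$ have positive real parts.

For $\xi\in\mathbb C^2$ and $\xi'=(\nu^{1/2}\xi_1,\nu^{-1/2}\xi_2)$ we have
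\[
\langle M\xi',\xi'\rangle=a|\xi|^2+b\big(|\xi_2|^2-|\xi_1|^2+2i\im(\xi_1\bar\xi_2)\big).
\]
The last bracket has modulus at most $|\xi|^2$. By \eqref{key}, both $M_f$ and $M_s$ are strictly accretive, so their sum is invertible.

For $\lambda=1$ we have $a_i=b_i=\cot\theta_i$ and $\det(M_f+M_s)=(\cot\theta_f+\cot\theta_s)^2$. Thus $\cD_x(1)>0$ under \eqref{angles}.
\end{proof}

As $|\im\lambda|\to\infty$ we have $a_i/\lambda\to\mp i$ and $b_i/\lambda\to0$, uniformly on $\Gamma$. By compactness, \eqref{spec} therefore implies that for all $q$ close enough to $3$,
\begin{equation}\label{gap}
\text{no point of $\Gamma$ has an exponent with }\re\lambda\le1+\alpha .
\end{equation}

\begin{lemma}\label{L:const}
Assume \eqref{spec}. Let $f=0$ and let $K,k$ be constant in each phase. Then there is a solution $(\ell,p_0)$ in $W$ with $\ell$ linear and $p_0$ constant in each phase. It satisfies $|\nabla\ell|+|p_0|\le C\|(K,k)\|_{L^\infty}$, uniformly in $x\in\Gamma$.
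\end{lemma}
\begin{proof}
We look for $\ell$ independent of $z$. At $\partial\Sigma$ it is determined by its values on three rays, which gives $3+1+1$ parameters. There are also two pressures. The conditions are two divergence equations, three traction equations on $\Sigma$, and one on each face $G$. At $\partial S$ there are two parameters and two conditions. These square systems depend continuously on $x$. They are injective because $1$ is not an exponent.
\end{proof}

\subsection{A Liouville theorem}

\begin{lemma}\label{L:Cacc}
A solution in $W_2$ satisfies
\begin{align}
\|P\|_{L^2(W_r)}&\le C\|(\nabla U,f,K)\|_{L^2(W_r)},\qquad1\le r\le2,\label{press}\\
\|(\nabla U,P)\|_{L^2(W_1)}&\le C\|(U,f,K,k)\|_{L^2(W_2)}.\label{Cacc}
\end{align}
\end{lemma}
\begin{proof}
Since $\be$ is transversal to $G$, some test field has nonzero flux. Together with Bogovski\u\i's operator, this shows that the divergence maps the test fields on $W_r$ onto $L^2(W_r)$. This proves \eqref{press}.

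Let $Q$ be the norm on the right of \eqref{Cacc}, and let $N(r)=\|(\nabla U,P)\|_{L^2(W_r)}$. Test with $\chi^2U$, where $\chi$ cuts off between the radii $1\le r<r'\le2$. Korn's inequality and \eqref{press} give $N(r)^2\le C(N(r')+Q)Q/(r'-r)$. Hence $N(r)\le\frac12N(r')+CQ/(r'-r)$. Iterate along $r_j=2-(3/4)^j$.
\end{proof}

We shall use the following consequence. Suppose that a sequence of solutions has velocities bounded in each $H^1(W_R)$ and data tending to zero in each $L^2(W_R)$. Then a subsequence converges \emph{strongly} in each $H^1(W_R)\times L^2(W_R)$. This follows from Rellich's theorem and \eqref{Cacc}, applied to differences.

\begin{lemma}\label{L:Liou}
Let $(U,P)$ be a solution in $W$ with zero data, and consider the bound
\begin{equation}\label{growth}
\|\nabla U\|_{L^2(W_R)}\le CR^{1/2+s}.
\end{equation}
\begin{enumerate}
\item Let $0<s<3/2$. If \eqref{growth} holds for $R\ge1$ and no exponent has $\re\lambda\le s$, then $U\in\mathcal T$ and $P=0$.
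\item Let $0<s<1$. If \eqref{growth} holds for all $R>0$ and no exponent has $\re\lambda=s$, then $U$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{press}, $\nabla U$ determines $P$. Let $\mathcal N$ be the space of complex solutions with zero data that are independent of $z$ and obey the respective bound with some $C$. By Poincar\'e's inequality they satisfy $\|U\|_{L^2(W_R)}=O(R^3)$ as $R\to\infty$.

\emph{Step 1: $\mathcal N$ is finite-dimensional.} Let $\eps=2^{-7}$. By Rellich's theorem, \eqref{Cacc} and scaling, there is $m$ with the following property. For every $R$, the inequality $\|U\|_{L^2(W_R)}\le\eps\|U\|_{L^2(W_{2R})}$ holds on a subspace of $\mathcal N$ of codimension at most $m$.

Suppose that $\mathcal N$ contains $2m$ independent elements. Let $\gamma(R)$ be their Gram determinant in $L^2(W_R)$, which is positive for large $R$. The min-max principle gives $\gamma(R)\le\eps^{2m}\gamma(2R)=2^{-14m}\gamma(2R)$. This contradicts $\gamma(R)=O(R^{12m})$.

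\emph{Step 2: $\mathcal N$ consists of constants.} Otherwise the dilations, which commute, have a common eigenvector in $\mathcal N$ modulo constants. For this $U$ there is $\lambda$ with $\nabla U(R\,\cdot)=R^{\lambda-1}\nabla U\ne0$ for all $R>0$. Local square integrability gives $\re\lambda>0$. So $U-U(0)$ is homogeneous, and $\lambda$ is an exponent. The bound \eqref{growth} forces $\re\lambda\le s$ in case (1) and $\re\lambda=s$ in case (2). Both are excluded.

\emph{Step 3: general solutions.} Apply \eqref{Cacc} to difference quotients in $z$. It follows that $\partial_z^jU$ is a solution and that $\|\nabla\partial_z^jU\|_{L^2(W_R)}\le CR^{1/2+s-j}$ for $R\ge1$. The case $j=2$ shows that $\partial_z^2U$ is constant, and the case $j=1$ shows that this constant is zero. So $\partial_zU$ is independent of $z$.

In case (1), $\partial_zU\in\mathcal N$ is an admissible constant. Subtracting an element of $\mathcal T$ from $U$, we are back in $\mathcal N$. In case (2), a nonconstant $\partial_zU$ would satisfy $\|\nabla\partial_zU\|_{L^2(W_R)}\ge C^{-1}R^{1/2}$ for large $R$, which is impossible since $s<1$. So $\partial_zU$ is constant, and it vanishes by \eqref{growth}. Thus $U\in\mathcal N$.
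\end{proof}

\section{General bounded cylindrical domains}\label{S:gen}

\subsection{Estimates away from the contact lines}\label{S:away}
Near a single face, \eqref{St} is an elliptic boundary or transmission problem in the sense of Agmon--Douglis--Nirenberg \cite{ADN}. To check the complementing condition, take a decaying solution of the frozen problem with nonzero tangential frequency. The boundary terms in its energy identity vanish. So its symmetric gradient vanishes, and then so does the solution.

The standard local $W^2_q$ regularity theory therefore applies. Fix a small $\eps_0>0$ such that for $y\in\Omega$ and $r=\eps_0d(y)$, the ball $B(y,4r)$ meets at most one face, which is a graph there. Write $B_r=B(y,r)\cap\tO$. After scaling, the local estimate reads
\begin{multline}\label{ADN}
\|(\nabla^2u,\nabla p)\|_{L^q(B_r)}+r^{-\alpha}\|(\nabla u,p)\|_{L^\infty(B_r)}
\le C\Big(\|(f,\nabla K,\nabla k)\|_{L^q(B_{4r})}\\
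+r^{-\alpha}\|(K,k)\|_{L^\infty(B_{4r})}+r^{-3/2-\alpha}\|(\nabla u,p)\|_{L^2(B_{4r})}\Big).
\end{multline}
The undifferentiated $u$ has been removed by Poincar\'e's inequality. Each component either vanishes on the face in question or may be shifted by a constant.

\subsection{Localization at the contact lines}
For $x\in\Gamma$ there is a bi-Lipschitz chart $\Phi$ from $W(x)_{r_0}$ onto a neighbourhood of $x$ in $\Omega$ that preserves phases and faces. It is $C^2$ on each closed phase, with $\Phi(0)=x$ and $\nabla\Phi(0)=\I$. The radius $r_0$ and all bounds are uniform in $x$.

To construct it, let $\gamma(z)$ parametrize $\Gamma$ by arc length, with $\gamma(0)=x$. Parametrize each face by $\gamma_j(z,r)$, $r\ge0$, such that $\gamma_j(z,0)=\gamma(z)$ and $m_j=\partial_r\gamma_j(0,0)$ is the inner unit conormal. On the phase between the faces $j$ and $l$, put
\[
\Phi(z\tau+rm_j+r'm_l)=\gamma_j(z,r)+\gamma_l(z,r')-\gamma(z).
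\]
Composition with $\Phi$ preserves admissibility, because the constraints act on fixed components.

\begin{proof}[Proof of Theorem~\ref{T:stat}]
Choose $q$ such that \eqref{gap} holds, and normalize $\|f\|_{L^q}+\|(K,k)\|_\X\le1$. Korn's inequality and Lemma~\ref{A:B} give $\|u\|_{H^1}+\|p\|_{L^2}\le C$.

\emph{Step 1: reduction.} Let $x\in\Gamma$ and $\Psi=\Phi^{-1}$. Let $(\ell,p_0)$ be given by Lemma~\ref{L:const} for the phasewise values $K(x),k(x)$. The tensor $K_0=K(x)-\bS(\ell,p_0)$ annihilates the gradients of all test fields in $W$. By a change of variables, $K_0\cof\nabla\Psi$ has the same property in $\Omega$ near $x$. Hence $(u',p')=(u-\ell\circ\Psi,p-p_0)$ solves \eqref{St} near $x$ with the data $f$ and
\[
K'=K-\bS(\ell\circ\Psi,p_0)-K_0\cof\nabla\Psi,\qquad k'=k-\Div(\ell\circ\Psi).
\]
These vanish at $x$. By \eqref{emb},
\begin{equation}\label{red}
|(K',k')(y)|\le C|y-x|^\alpha,\qquad|\nabla(K',k')|\le|\nabla(K,k)|+C.
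\end{equation}
The pair $(U,P)=(u',p')\circ\Phi$ is a solution in $W_{r_0}$ with data satisfying
\begin{equation}\label{flat}
\|\tilde f\|_{L^q}\le C,\qquad|(\tilde K,\tilde k)(y)|\le C|y|^\alpha+C|y|\,|(\nabla U,P)(y)| .
\end{equation}

\emph{Step 2: decay at the edge.} Let $\xi(r)$ be the mean of $\partial_zU\cdot\be$ over $W_r$ if $x\in\partial\Sigma$, and let $\xi(r)=0$ if $x\in\partial S$. Put
\[
\cE(r)=r^{-3/2}\big\|(\nabla U-\xi(r)\,\be\otimes\tau,\ P)\big\|_{L^2(W_r)} .
\]
Then
\begin{equation}\label{tele}
|\xi(r)-\xi(r')|\le C\cE(r')\qquad\text{for }r\le r'\le2r.
\end{equation}
We claim that $\cE(r)\le Cr^\alpha$ for $r\le r_0$, uniformly in $x$ and in the data.

Suppose not, and maximize $r^{-\alpha}\cE(r)$ over suitable intervals $[\underline r,r_0]$. This produces data, points $x_n\to x_*$, radii $r_n$ and numbers $N_n\to\infty$ with
\[
\cE_n(r)\le N_nr^\alpha\quad\text{on }[r_n,r_0],\qquad\cE_n(r_n)=N_nr_n^\alpha .
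\]
The energy bound forces $r_n\to0$. By \eqref{tele},
\[
|\xi_n(r_n)|\le CN_n,\qquad|\xi_n(Rr_n)-\xi_n(r_n)|\le CN_n(Rr_n)^\alpha\quad(1\le R\le r_0/r_n).
\]
Choose $t_n\in\mathcal T$ with slope $\xi_n(r_n)$. If $x_n\in\partial\Sigma$, choose its constant term so that $(U_n-t_n)\cdot\be$ has mean zero on $W_{r_n}$. Set
\[
\bar U_n=\frac{(U_n-t_n)(r_n\,\cdot)}{N_nr_n^{1+\alpha}},\qquad\bar P_n=\frac{P_n(r_n\,\cdot)}{N_nr_n^\alpha}.
\]
These pairs have $\cE(1)=1$ and $\|(\nabla\bar U_n,\bar P_n)\|_{L^2(W_R)}\le CR^{3/2+\alpha}$ for $1\le R\le r_0/r_n$. By Poincar\'e's inequality, $\bar U_n$ is bounded in each $H^1(W_R)$. By \eqref{flat} and $\alpha=1-3/q$, the rescaled data are $O(N_n^{-1}+r_n^{1-\alpha})$ in each $L^2(W_R)$.

Identify $W(x_n)$ with $W(x_*)$ by phasewise linear maps tending to the identity. This only adds data tending to zero. By Lemma~\ref{L:Cacc}, a subsequence converges strongly to a solution in $W(x_*)$ with zero data and $\cE(1)=1$. The limit obeys \eqref{growth} for $R\ge1$ with $s=1+\alpha$. Lemma~\ref{L:Liou}(1) and \eqref{gap} give $\cE(1)=0$. This contradiction proves the claim.

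\emph{Step 3: conclusion.} By the claim and \eqref{tele}, $\xi(r)$ has a limit $\xi_*$ as $r\to0$, with $|\xi_*|\le C$ and $|\xi(r)-\xi_*|\le Cr^\alpha$. Repeat Step~1 with $\ell+\xi_*z\be$ in place of $\ell$. Then \eqref{red} still holds, and now
\[
\|(\nabla u',p')\|_{L^2(\Omega\cap B(x,r))}\le Cr^{3/2+\alpha}\qquad\text{for small }r.
\]
If $d(y)$ is small, let $x\in\Gamma$ be a nearest point and apply \eqref{ADN} to $(u',p')$. The right-hand side is bounded by a constant. So are $p_0$ and the first two derivatives of $(\ell+\xi_*z\be)\circ\Psi$. If $d(y)$ is bounded below, apply \eqref{ADN} directly to $(u,p)$.

Each set $\Omega\cap B(y,d(y)/2)$ is covered by a bounded number of the balls in \eqref{ADN}. Hence $\|(\nabla u,p)\|_\X\le C$.
\end{proof}

\subsection{The nonstationary problem}
We use the following result of Fabes--Mendez--Mitrea \cite{FMM} and Zanger \cite{Zan}. Let $O\subset\R^3$ be a bounded Lipschitz domain with connected boundary. There is $q_0>3$ such that, for $2\le q<q_0$, the weak Neumann problem $\int_O\nabla c\cdot\nabla\psi=L\psi$ satisfies $\|\nabla c\|_{L^q}\le C\|L\|_{W^1_{q'}(O)'}$. We take $q<q_0$ for both phases.

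\begin{proof}[Proof of Theorem~\ref{T:lin}]
\emph{Concentration.} Lemma~\ref{A:evo} gives a unique $c\in\mathbb H(H^1(\tO))$. For fixed $t$, each $c_i$ solves a Neumann problem in $\Omega_i$. We have $L^2\subset(W^1_{q'})'$, and $H^1$ functions have traces in $L^4(\Sigma)\subset L^q(\Sigma)$. Hence
\[
\|c\|_{W^1_q}\le C\big(\|\Theta\|_{(W^1_{q'})'}+\|\pt c\|_{L^2}+\|c\|_{H^1}\big),
\]
and $c\in\E_c$. Therefore $\bar k=k+\kappa c$ has the regularity required of $k$, with $\bar k(0)=\Div v^0$.

\emph{Velocity.} Let $B$ be the operator of Lemma~\ref{A:B}, and let $(f,K)$ be the first representation of $\Lambda$. We seek $v=u+B\bar k$, where $u(t)\in V_\sigma$, $u(0)=v^0-B\Div v^0$ and
\[
\int\rho\pt u\cdot w+\bS(u,0):\nabla w=\int(f-\rho B\pt\bar k)\cdot w+(K-\bS(B\bar k,0)):\nabla w\qquad(w\in V_\sigma).
\]
Apply Lemma~\ref{A:evo} in the closure of $V_\sigma$ in $L^2(\rho\,dx)$. This gives a unique $v\in\mathbb H(V)$.

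\emph{Pressure.} For $h\in L^2$ define
\[
\int p_0h=\int(\rho\pt v-f)\cdot Bh,\qquad\int p_1h=\int(\bS(v,0)-K):\nabla Bh .
\]
By Lemma~\ref{A:B}, $p_0\in Y^{3/8}_{1/2}(H^1(\Omega))$ and $p_1\in Y^{7/8}_0(L^2)$. Since $w-B\Div w\in V_\sigma$ for $w\in V$, the sum $p=p_0+p_1$ is the unique pressure for which \eqref{Lin} holds.

Finally, $\pt v\in Y_\eta(L^q)$ by Lemma~\ref{L:dt}. Apply Theorem~\ref{T:stat} at each time, with the second representation of $\Lambda$. This yields $(\nabla v,p)\in Y_\eta(\X)$. All constants are independent of $T$.
\end{proof}

\section{Nonlinear well-posedness}\label{S:wp}

\subsection{Positivity}
The next lemma holds for all contact angles.

\begin{lemma}\label{L:pos}
Let $(v,c)$ be a regular pair with $c^0\ge\delta$ for a constant $\delta\ge0$. Then $c\ge\underline c(t):=\delta e^{-(\beta_s+\kappa_s\delta)t}$. If $c^0\not\equiv0$, then $c>0$ on $(\overline\Omega\setminus\overline\Sigma)\times(0,T)$.
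\end{lemma}
\begin{proof}
By \eqref{N2}, $\pt(Jc)=J\pt c+\kappa Jc^2$. Hence $y=c-\underline c$ satisfies, for $\psi\ge0$,
\begin{multline*}
\int J\big(\pt y+(\beta+\kappa c+\kappa\underline c)y\big)\psi+\frac DJA\nabla y\cdot A\nabla\psi+\zeta\int_\Sigma|An|\jump y\jump\psi\\
=-\int J\big(\underline c'+(\beta+\kappa\underline c)\underline c\big)\psi\ge0 .
\end{multline*}
Take $\psi=y^-=\max\{-y,0\}$ and note that $\jump y\jump{y^-}\le0$. We get
\[
\frac{d}{dt}\int J(y^-)^2\le C(1+\|c\|_{L^\infty})\int J(y^-)^2 .
\]
Since $\|c\|_{L^\infty}$ is integrable in time, Gronwall's lemma gives $y^-=0$.

For strict positivity we use a consequence of the Harnack inequality of Aronson--Serrin \cite{AS}. Consider a continuous nonnegative weak solution of
\[
\pt u=\Div(\mathsf a\nabla u)+\mathsf b\cdot\nabla u+\mathsf du
\]
in a connected cylinder. Let $\mathsf a$ be bounded and uniformly elliptic, $\mathsf d$ bounded, and $\mathsf b\in L^\infty_tL^q_x$ with $q>3$. If $u$ vanishes at an interior point, then it vanishes at all earlier times.

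Replace $\psi$ by $\psi/J$ in \eqref{N3}. For positive times this puts the equation for $c_i$ in the above form, because $\nabla\log J=\kappa\int_0^t\nabla c\in L^\infty_tL^q_x$. The conclusion also holds at boundary points near which the conormal condition is homogeneous. To see this, flatten the Lipschitz boundary by a shear and reflect evenly.

Suppose that $c_i(x,t_1)=0$ with $x\in\overline{\Omega_i}\setminus\overline\Sigma$. Then $c_i=0$ on $\Omega_i\times(0,t_1)$. By \eqref{N3}, the concentration $c_j$ in the other phase vanishes on $\Sigma\times(0,t_1)$. So $c_j$ satisfies the homogeneous conormal condition on $\Sigma$ as well, and it has zeros there. Hence $c_j=0$ before $t_1$, and $c^0=0$.
\end{proof}

\subsection{The contraction}
System \eqref{N1}--\eqref{N3} is \eqref{Lin} with $(\Lambda,k,\Theta)=\mathscr N(Z)$, where
\begin{align*}
\Lambda w&=\int\rho(1-J)\pt v\cdot w+\big(p(A-\I)+(\mathbb V(\I)-\mathbb V(F))\nabla v-\mathbb W(F)\big):\nabla w,\\
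k&=(\I-A):\nabla v+\kappa(J-1)c,\\
\Theta\psi&=\int\big((1-J)(\pt c+\beta c)-(A:\nabla v)c\big)\psi+D(\I-J^{-1}A^\top A)\nabla c\cdot\nabla\psi\\
&\qquad+\zeta\int_\Sigma(1-|An|)\jump c\jump\psi .
\end{align*}

\begin{proposition}\label{P:N}
We have $\mathscr N(0)=0$. For $R>0$ there are $T_R$ and $C_R$ such that, for $T\le T_R$ and $\|Z_1\|_{\E(T)},\|Z_2\|_{\E(T)}\le R$,
\[
\|\mathscr N(Z_1)-\mathscr N(Z_2)\|_{\F(T)}\le C_RT^{1/8}\|Z_1-Z_2\|_{\E(T)} .
\]
\end{proposition}
\begin{proof}
The space $\mathbb M=Y_0^{7/8}(\X)$ is a Banach algebra. It acts by multiplication on $Y_a(\X)$, $Y_a(L^r)$ and $Y^s_a(L^r)$ for $s\le7/8$, in the last case also over $\Sigma$. Since $\pt F=\nabla v\in Y_\eta(\X)$ and $\eta<7/8$,
\begin{equation}\label{Fest}
\|F_1-F_2\|_{\mathbb M}\le CT^{1/8}\|Z_1-Z_2\|_\E,\qquad\|F-\I\|_{\mathbb M}\le CT^{1/8}R.
\end{equation}
For small $T$, the same bounds hold for $\cG(F_1)-\cG(F_2)$ and $\cG(F)-\cG(\I)$ whenever $\cG$ is analytic near $\I$. For the factor $|An|$ they hold in $Y_0^{7/8}(L^\infty(\Sigma))$.

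Two terms have to be rewritten with Lemma~\ref{A:null}. Split $p=p_0+p_1$ with $p_0\in Y^{3/8}_{1/2}(H^1(\Omega))$ and $p_1\in Y^{7/8}_0(L^2)$. In the first representation of $\Lambda$ we use
\[
\int p_0(A-\I):\nabla w=-\int w\cdot(A-\I)\nabla p_0 .
\]
In the second representation we keep $\Lambda$ as it stands and use Lemma~\ref{L:dt}. Next, for $\psi\in H^1(\Omega)$,
\[
\int k\psi=\int(A-\I)^\top v\cdot\nabla\psi+\kappa(J-1)c\psi .
\]
Thus $k(0)=0$. Moreover, $\pt k$ is controlled in $H^1(\Omega)'$ by the $L^2$ norms of $\pt((A-\I)^\top v)$ and $\pt((J-1)c)$.

Every expression that remains to be estimated now has one of two forms, with $\cG$ analytic.

\emph{Type I:} $(\cG(F)-\cG(\I))L(Z)$. Here $L$ is a bounded linear map from $\E(T)$ into the space in which the term is measured, or $L=1$ for the term $\mathbb W(F)$. The pieces of the pressure are treated in the same way, taking the infimum over decompositions. For these terms the claim follows from \eqref{Fest}.

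\emph{Type II:} $\cG(F)\nabla v\,u$ with $u\in\{v,c\}$, measured in $Y^{3/8}_{1/2}(L^2)$. Interpolation between $Y_0^{7/8}(L^2)$ and $Y_\eta(L^\infty)$ gives $\nabla v\in Y^{7/12}_{1/3}(L^3)$. Also $u\in Y^{7/8}_0(L^6)$. So the term is a Lipschitz function of $Z$ with values in $Y^{7/12}_{1/3}(L^2)$. This space embeds into $Y^{3/8}_{1/2}(L^2)$ with norm at most $CT^{1/6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fixed}(1)]
Let $C_0$ bound the solution operator of Theorem~\ref{T:lin}, and let the data have norm at most $R_0$. Put $R=2C_0R_0$ and choose $T\le T_R$ with $C_0C_RT^{1/8}\le1/2$. Solving \eqref{Lin} with right-hand side $\mathscr N(Z)$ defines a contraction of the ball of radius $R$ in $\E(T)$. Its fixed point $Z_1$ is a solution. It depends on the data with Lipschitz constant $2C_0$.

Let $Z_2\in\E(T)$ be any solution with the same data. Proposition~\ref{P:N}, with a larger radius and a shorter time, shows that $Z_1=Z_2$ initially. Suppose that they agree exactly up to $t_0<T$. We estimate $\mathscr N(Z_1)-\mathscr N(Z_2)$ on $(0,t_0+h)$, taking all norms on this interval.

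The difference $F_1-F_2$ vanishes up to $t_0$ and is Lipschitz in $\X$ afterwards. Hence $\|F_1-F_2\|_{\mathbb M}\le Ch^{1/8}\|Z_1-Z_2\|$. The differences of type~II vanish up to $t_0$, so they gain the factor $h^{7/12-3/8}$. The remaining terms are $(\cG(F_1)-\cG(\I))(L(Z_1)-L(Z_2))$, and they are bounded as before. Therefore
\[
\|Z_1-Z_2\|\le\big(\tfrac12+Ch^{1/8}\big)\|Z_1-Z_2\|,
\]
where $C$ depends on $t_0$ and $Z_2$ but not on $h$. For small $h$ this contradicts the choice of $t_0$.

Since $\Omega$ is a Lipschitz domain, \eqref{Fest} shows that $\varphi(t)-\mathrm{id}$ has Lipschitz constant less than one for small $t$. So $\varphi(t)$ is bi-Lipschitz. The sign statements follow from Lemma~\ref{L:pos} and \eqref{ode}.
\end{proof}

\section{Nonlinear ill-posedness}\label{S:ill}

\subsection{Right angles}

\begin{proof}[Proof of Theorem~\ref{T:non}]
Let $\theta_S=\pi/2$ at $x\in\partial S$. Let $\tau$ be the unit tangent of $\partial S$ and $m$ the inner unit conormal of $G_s$ at $x$. Then $(\tau,\be,m)$ is orthonormal, and $\tau,\be$ are tangent to $S$. Since $\varphi=\mathrm{id}$ on $S$, at the point $x$ we have
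\[
F\tau=\tau,\qquad F\be=\be,\qquad J=m\cdot Fm .
\]
If $v\parallel\be$ on $G$, then $Fm-m\parallel\be$, and so $J=1$.

If \eqref{moving} holds, take a $C^1$ curve $\gamma$ in $\overline{G_s}$ with $\gamma(0)=x$ and $\gamma'(0)=m$. Then $v(\gamma(h))\cdot F(\gamma(h))\gamma'(h)=0$. Divide by $h$, use $v(x)=0$ and let $h\to0$. This gives $\pt Fm\cdot Fm=0$ at $x$ for almost every $t$. Hence $|Fm|=1$ and $J\le1$.

In both cases $J(x,t)\le1$. But Lemma~\ref{L:pos} gives $c_s(x,t)>0$ for $t>0$, so $J(x,t)>1$ by \eqref{ode}.
\end{proof}

\begin{remark}
The obstruction is already present in the linear problem. At a right angle, a $C^1$ field with $u=0$ on $S$ and $u_1=u_3=0$ on $G$ satisfies $\Div u=0$ on $\partial S$. This compatibility condition for the prescribed divergence is absent from \cite[Theorems~2.2 and~3.1]{AL}, and the growth term violates it.
\end{remark}

\begin{remark}\label{R:Poiseuille}
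If $\nu_f\ne\nu_s$, condition \eqref{moving} also fails without cells. Take $\eps=0$ in Remark~\ref{R:example}, $c^0=0$ and a two-phase Poiseuille flow $v^0=w(r)\be$. It satisfies $w(1)\ne0$ and $\nu_fw'(1-)=\nu_sw'(1+)\ne0$. On $\partial\Sigma$, condition \eqref{moving} gives $v\cdot\jump Fm=0$, where $m$ is the radial direction. In the class of \cite{AL}, $\nabla v$ is continuous in each closed phase up to $t=0$. Dividing by $t$ and letting $t\to0$ yields $w(1)\jump{w'}=0$, which is false.
\end{remark}

\subsection{Exponents below one}
For $\omega>0$ we consider the resolvent problem in a wedge $W=W(x)$. This is the model problem with $K=0$, $k=0$ and force $\rho f-\omega\rho U$. Let $\mathcal C$ be the set of smooth divergence-free fields with compact support in the open phases of $W$. For $f\in\mathcal C$, let $U_{\omega,f}$ be the Lax--Milgram solution among the admissible divergence-free fields in $H^1(W)$.

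Fields of bounded support are dense in this space. Indeed, one cuts off at radius $R$ and corrects the divergence by the scaled right inverse from the proof of Lemma~\ref{L:Cacc}. So $U_{\omega,f}$ is the only solution that belongs to $H^1(W)$.

\begin{lemma}\label{L:blow}
If the nonlinear problem is locally well-posed, then $\nabla U_{\omega,f}$ is locally bounded on $\overline W$ for all $x\in\Gamma$, $\omega>0$ and $f\in\mathcal C$.
\end{lemma}
\begin{proof}
Let $u^0\in V_\sigma$. The solutions with data $(\delta u^0,0)$, divided by $\delta$, are bounded in $\E(T)$ by $C\|u^0\|_V$ as $\delta\to0$. Every term of $\mathscr N$ except $\mathbb W(F)$ is at least quadratic. So a weak limit has zero concentration, and its velocity and pressure satisfy $u(0)=u^0$, $\Div u=0$ and
\[
\int\rho\pt u\cdot w+\bS(u,p):\nabla w=\int K:\nabla w,\qquad K=-\mathbb W'(\I)\int_0^t\nabla u .
\]
The limit inherits the bounds
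\[
\|u(t)\|_V+t^\eta\|\nabla u(t)\|_\X+t^{-1}\|K(t)\|_{L^2}\le C\|u^0\|_V .
\]

By scaling we may assume $\omega=1$. Take $u^0=f((\cdot-x)/\eps)$. For small $\eps$ this field belongs to $V_\sigma$ and has norm $O(\eps^{1/2})$. On $(\Omega-x)/\eps$ define
\[
(U_\eps,P_\eps)(y)=\eps^{-2}\int_0^Te^{-t/\eps^2}(u,\eps p)(x+\eps y,t)\,dt .
\]
Integration by parts in $t$ shows that this pair solves the resolvent problem with $\omega=1$ and force $\rho f$, up to two errors. The term from $t=T$ is exponentially small in $L^2$. The term from $K$ is in divergence form and is $O(\eps^2)$ in $L^2$. Thus $U_\eps$ is bounded in $H^1$. Since $2\eta=3/2+\alpha$, we also have, in each phase,
\[
[\nabla U_\eps]_{C^\alpha}\le C\eps^{1+\alpha}\eps^{-2\eta}\eps^{1/2}=C .
\]
Pass to the limit in the rescaled charts, bounding the pressure locally by \eqref{press}. The limit is $U_{1,f}$, and it inherits the H\"older bound.
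\end{proof}

\begin{lemma}\label{L:Runge}
Let $x\in\partial S$, or let $x\in\partial\Sigma$ with $(\theta_f,\theta_s)\ne(\pi/2,\pi/2)$. Let $U$ solve the resolvent problem in $W_2$ with $f=0$. Then $U$ is a limit in $H^1(W_1)$ of fields $U_{\omega,f}$, with $f\in\mathcal C$ supported outside $\overline{W_1}$.
\end{lemma}
\begin{proof}
Let $L\in H^1(W_1)'$ annihilate all these fields. By the Hahn--Banach theorem it suffices to show that $LU=0$. Let $(w,p)$ be the Lax--Milgram solution of the resolvent problem in $W$ with right-hand side $L$. By symmetry, $\int\rho f\cdot w=LU_{\omega,f}=0$. Hence $w$ is curl free, as well as divergence free, in each phase of $W\setminus\overline{W_1}$.

If such a field vanishes on an open piece of a face, it vanishes in the whole phase. Indeed, its extension by zero across that piece is harmonic. For $x\in\partial S$ we apply this to the face $S$.

For $x\in\partial\Sigma$, choose a phase with $\theta_i\ne\pi/2$, and let $m$ be the conormal of its face $G$. On this face $w=\psi\be$, and $\be\cdot m\ne0$. Outside $\overline{W_1}$ we have $\partial_z(w\cdot m)=\partial_m(w\cdot\tau)=0$ there. Since $\psi\in L^2$, it follows that $\psi=0$ at distance greater than one from the edge. So $w$ vanishes in this phase. It then vanishes on the interface, and hence in the other phase.

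Thus $w=0$ outside $W_1$. There $p$ is constant in each phase, and the traction condition on $G$ makes it zero. Test the equation for $w$ with $\chi U$, where $\chi\in C_c^\infty(B(0,2))$ equals one near $\overline{W_1}$. This gives
\[
LU=\int\omega\rho\,w\cdot U+\bS(U,0):\nabla w .
\]
The right-hand side vanishes, by the equation for $U$ tested with $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fixed}(2)]
Suppose that the problem is locally well-posed. The data $(v^0,c^0)=\delta(B\kappa,1)$ with $\delta>0$ belong to $X_0$. So Theorem~\ref{T:non} excludes $\theta_S=\pi/2$.

\emph{The case $\theta_f+\theta_s=\pi$.} Here $G_f$ and $G_s$ have a common tangent plane at $x$, with normal $n$. In both phases, $F-\I$ maps this plane into $\R\be$. Therefore
\[
\tr(F-\I)=\frac{n\cdot(F-\I)\be}{n\cdot\be}.
\]
The vector $F\be$ does not jump, since $\be$ is tangent to $\Sigma$. Hence $|\jump J|\le C\|F-\I\|_{L^\infty}^2\le C\delta^2$ at $x$ for the above data. On the other hand, \eqref{ode} and Lemma~\ref{L:pos} give
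\[
J_s(x,T)-J_f(x,T)\ge\kappa_s\delta Te^{-(\beta_s+\kappa_s\delta)T}.
\]
This is a contradiction for small $\delta$.

\emph{The case of a zero with $0<\re\lambda<1$.} By Lemma~\ref{L:exp} there is a homogeneous solution $U^*\ne0$ of degree $\lambda$. By the proof of Lemma~\ref{L:range}, some angle at $x$ is obtuse, so Lemma~\ref{L:Runge} applies. Choose $s\in(\re\lambda,1)$ that is not the real part of an exponent. We claim that
\begin{equation}\label{apriori}
\|\nabla U\|_{L^2(W_r)}\le Cr^{1/2+s}\|U\|_{H^1(W_1)},\qquad0<r\le1,
\end{equation}
for all resolvent solutions in $W_1$ with $f=0$, $0<\omega\le1$ and bounded gradient.

Otherwise there are such $U_n$ with $\|U_n\|_{H^1(W_1)}=1$ and
\[
N_n=\max_{0<r\le1}r^{-1/2-s}\|\nabla U_n\|_{L^2(W_r)}\to\infty .
\]
The maximum exists because the gradient is bounded and $s<1$. It is attained at radii $r_n\to0$. Subtract a suitable admissible constant from $U_n(r_n\,\cdot)$ and divide by $N_nr_n^s$. The resulting fields satisfy \eqref{growth} with $C=1$ for all $R\le1/r_n$, with equality at $R=1$. Their forces tend to zero in each $L^2(W_R)$, since $U_n$ is bounded in $L^6$. By Lemma~\ref{L:Cacc} they subconverge strongly to a nonconstant solution. This contradicts Lemma~\ref{L:Liou}(2) and proves \eqref{apriori}.

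By Lemmas~\ref{L:blow} and~\ref{L:Runge}, \eqref{apriori} extends to all resolvent solutions in $W_2$ with $f=0$. Take the one that agrees with $U^*$ on $\partial B(0,2)$, treating real and imaginary parts separately. It differs from $U^*$ by $O(\omega)$ in $H^1(W_2)$. Letting $\omega\to0$, we obtain \eqref{apriori} for $U^*$. But $\|\nabla U^*\|_{L^2(W_r)}$ is a positive multiple of $r^{1/2+\re\lambda}$, and $\re\lambda<s$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If \eqref{angles} holds, apply Lemma~\ref{L:range} and Theorem~\ref{T:fixed}(1).

If it fails, Theorem~\ref{T:fixed}(2) covers the cases $\theta_S=\pi/2$ and $\theta_f=\theta_s=\pi/2$. It remains to find a zero of $\cD_x$ in $(0,1)$ when an angle is obtuse. If $\theta_S>\pi/2$, the function \eqref{DM} is positive for small $\lambda>0$ and negative at $\lambda=1$. If $\theta_i>\pi/2$ for some $i\in\{f,s\}$, the same is true of $\nu_fa_f+\nu_sa_s$ once $\nu_i$ is large compared with the other viscosity.
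\end{proof}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{A:B}
There is a bounded linear operator $B:L^2(\Omega)\to V$ with $\Div Bk=k$ and $\|Bk\|_{L^2}\le C\|k\|_{H^1(\Omega)'}$.
\end{lemma}
\begin{proof}
On a bounded Lipschitz domain, Bogovski\u\i's operator $B_0:L^2\to(H^1_0)^3$ is a right inverse of the divergence on functions of mean zero. By Gei\ss ert--Heck--Hieber \cite{GHH} it is also bounded from $H^1(\Omega)'$ to $L^2$. Since $\be$ is transversal to $G$ near $\partial S$, there is $w_0\in V$ with $\int\Div w_0=1$. Put
\[
Bk=\Big(\int k\Big)w_0+B_0\Big(k-\Big(\int k\Big)\Div w_0\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{A:null}
Let $\xi\in V$ be Lipschitz and $A=\cof(\I+\nabla\xi)$. Then
\[
\int_\Omega\psi(A-\I):\nabla w=-\int_\Omega w\cdot(A-\I)\nabla\psi\qquad\text{for }w\in V,\ \psi\in H^1(\Omega).
\]
\end{lemma}
\begin{proof}
The function $\det(\I+\nabla\xi)-1-\Div\xi$ is the sum of the principal minors of $\nabla\xi$ of orders two and three. Each of them involves $\xi_1$ or $\xi_3$. So each has integral zero for every Lipschitz field with $\xi_1=\xi_3=0$ on $\partial\Omega$. Differentiating this identity with respect to $\xi$ and using density, we get $\int(A-\I):\nabla w=0$ for all $w\in H^1_0\times H^1\times H^1_0$. Apply this to $\psi w$ with $\psi$ smooth, and approximate.
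\end{proof}

\begin{lemma}\label{A:evo}
Let $\cA$ be the self-adjoint operator in a Hilbert space $H$ defined by a closed symmetric coercive form with dense domain $E$. Let $u^0\in E$, $f_0\in Y^{3/8}_{1/2}(H)$ and $f_1\in Y^{7/8}_0(E')$. Then the problem $u'+\cA u=f_0+f_1$, $u(0)=u^0$, has a unique solution with $u\in Y_0^{7/8}(E)$ and $u'\in Y^{3/8}_{1/2}(H)$. The corresponding estimate is uniform in $T$.
\end{lemma}
\begin{proof}
Uniqueness follows from the energy identity. Norm $E$ by $\|\cA^{1/2}\cdot\|_H$, write $f_1=\cA^{1/2}h$, and define $u$ by the variation of constants formula. Under the scaling $t\mapsto t_0t$, $\cA\mapsto t_0\cA$, all five norms in the statement are multiplied by $t_0^{1/2}$. So it suffices to bound
\[
\|\cA^{1/2}u\|_{C^{7/8}([1/2,1];H)}+\|u'\|_{C^{3/8}([1/2,1];H)}
\]
by the norms of the data on $(0,1]$, with a constant independent of $\cA$.

Split $(f_0,h)$ by a cutoff into a part supported in $t\le1/4$ and a part supported in $t\ge1/8$. The first part is integrable in time. Its contribution and that of $u^0$ are controlled by $\|\cA^me^{-t\cA}\|\le C_m$ for $t\ge1/4$.

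Extend the second part to compactly supported functions in $C^{3/8}(\R;H)$ and $C^{7/8}(\R;H)$. After multiplication by $e^{-t}$, the map $(f_0,h)\mapsto(\cA^{1/2}u,u')$ is the Fourier multiplier
\[
\begin{pmatrix}\cA^{1/2}&\cA\\ \omega&\omega\cA^{1/2}\end{pmatrix}(\omega+\cA)^{-1},\qquad\omega=1+i\xi,\ \xi\in\R .
\]
By the spectral theorem, its entries satisfy $\|\partial_\xi^j(\cdot)\|\le C_j|\omega|^{m-j}$ with the orders $m=-\frac12,0,0,\frac12$, read row by row. By Amann \cite{Am}, an operator-valued symbol of order $m$ maps $B^s_{\infty,\infty}(\R;H)$ boundedly into $B^{s-m}_{\infty,\infty}(\R;H)$. Since $B^s_{\infty,\infty}=C^s$ for $0<s<1$, the assertion follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL0} H.~Abels, Y.~Liu, On a fluid-structure interaction problem for plaque growth, Nonlinearity 36 (2023), 537--583.
\bibitem{AL} H.~Abels, Y.~Liu, On a fluid-structure interaction problem for plaque growth: cylindrical domain, J. Differential Equations 345 (2023), 334--400; arXiv:2112.12538.
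\bibitem{AL2} H.~Abels, Y.~Liu, Short-time existence of a quasi-stationary fluid-structure interaction problem for plaque growth, Adv. Nonlinear Anal. 12 (2023), 20230101.
\bibitem{ADN} S.~Agmon, A.~Douglis, L.~Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964), 35--92.
\bibitem{Am} H.~Amann, Operator-valued Fourier multipliers, vector-valued Besov spaces, and applications, Math. Nachr. 186 (1997), 5--56.
\bibitem{AS} D.~G.~Aronson, J.~Serrin, Local behavior of solutions of quasilinear parabolic equations, Arch. Rational Mech. Anal. 25 (1967), 81--122.
\bibitem{CM} T.~H.~Colding, W.~P.~Minicozzi II, Harmonic functions on manifolds, Ann. of Math. 146 (1997), 725--747.
\bibitem{DHL} Z.~Dong, T.~Huang, B.~Li, Weighted $H^2$ regularity of fluid-structure interaction when the interface intersects the boundary, arXiv:2607.22295.
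\bibitem{FMM} E.~Fabes, O.~Mendez, M.~Mitrea, Boundary layers on Sobolev--Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains, J. Funct. Anal. 159 (1998), 323--368.
\bibitem{GHH} M.~Gei\ss ert, H.~Heck, M.~Hieber, On the equation $\Div u=g$ and Bogovski\u\i's operator in Sobolev spaces of negative order, Oper. Theory Adv. Appl. 168, Birkh\"auser, 2006, 113--121.
\bibitem{KSW} M.~K\"ohne, J.~Saal, L.~Westermann, Optimal Sobolev regularity for the Stokes equations on a 2D wedge domain, Math. Ann. 379 (2021); arXiv:1804.06706.
\bibitem{Kon} V.~A.~Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.
\bibitem{Li} P.~Li, Harmonic sections of polynomial growth, Math. Res. Lett. 4 (1997), 35--44.
\bibitem{Lun} A.~Lunardi, Analytic Semigroups and Optimal Regularity in Parabolic Problems, Birkh\"auser, 1995.
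\bibitem{MW} K.-A.~Mardal, R.~Winther, Uniform preconditioners for the time dependent Stokes problem, Numer. Math. 98 (2004), 305--327.
\bibitem{MR} V.~Maz'ya, J.~Rossmann, $L_p$ estimates of solutions to mixed boundary value problems for the Stokes system in polyhedral domains, Math. Nachr. 280 (2007), 751--793.
\bibitem{Mof} H.~K.~Moffatt, Viscous and resistive eddies near a sharp corner, J. Fluid Mech. 18 (1964), 1--18.
\bibitem{Simon} L.~Simon, Schauder estimates by scaling, Calc. Var. Partial Differential Equations 5 (1997), 391--407.
\bibitem{Wilke} M.~Wilke, The two-phase Navier--Stokes equations with surface tension in cylindrical domains, Pure Appl. Funct. Anal. 5 (2020), 121--201.
\bibitem{Yang} Y.~Yang, W.~J\"ager, M.~Neuss-Radu, T.~Richter, Mathematical modeling and simulation of the evolution of plaques in blood vessels, J. Math. Biol. 72 (2016), 973--996.
\bibitem{Zan} D.~Z.~Zanger, The inhomogeneous Neumann problem in Lipschitz domains, Comm. Partial Differential Equations 25 (2000), 1771--1808.
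\end{thebibliography}

\end{document}
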